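\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\exc}{\mathrm{exc}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
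\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Ceresa cycles of cyclic covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the families of cyclic covers of $\PP^1$, of any degree and with any number of branch points, in which the curves with torsion Ceresa cycle are Zariski dense. Apart from hyperelliptic families there are exactly three: Picard curves, bielliptic Picard curves, and the genus four curves $y^3=x(x^2+t)/(tx^2+1)$. In the last family the Ceresa cycle is torsion in the Chow group if and only if $(1,t)$ is a torsion point on $Y^2=(t^2-1)X^3+(3X-4)^2$. We deduce this from an explicit criterion for a three-dimensional family of genus four curves. Every other nonhyperelliptic family with four branch points has only finitely many members with torsion Ceresa cycle.
\end{abstract}

\maketitle
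\tableofcontents

\section{Introduction}

Let $C$ be a complex curve of genus $g\geq 2$ and $J$ its Jacobian. Embed $C$ in $J$ using a divisor class $e$ with $(2g-2)e=K_C$. The Ceresa cycle
\[
\kappa(C):=[C]-(-1)^*[C]\in \CH_1(J)\otimes\Q
\]
does not depend on $e$. It vanishes if $C$ is hyperelliptic, and it does not vanish if $C$ is very general of genus $g\geq 3$ \cite{Cer}. Laga and Shnidman \cite[Theorem 1.1]{LS1} proved that for the bielliptic Picard curve $y^3=x^4+2tx^2+1$ it vanishes exactly when $(\sqrt[3]{t^2-1},t)$ is a torsion point on $y^2=x^3+1$, and hence for infinitely many $t$. They later extended this criterion to all Picard curves $y^3=f_4(x)$ \cite[Theorem C]{LS2}. Both are families of cyclic covers of $\PP^1$. In this paper we treat all such families.

A \emph{type} is a tuple $\alpha=\frac1m(k_1,\dots,k_n)$ of $n\geq4$ nonzero elements of $\Q/\Z$ with sum zero, where $m$ is the order of $\alpha$. It defines a family of curves
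\[
C_s\colon y^m=\prod_{i=1}^{n-1}(x-t_i)^{k_i},\qquad s=(t_1,\dots,t_n)=(0,1,t_3,\dots,t_{n-1},\infty)\in\mathcal M_{0,n}.
\]
Two types are \emph{equivalent} if they differ by a permutation and by multiplication by an element of $(\Z/m\Z)^\times$. We call $\alpha$ \emph{hyperelliptic} if it is equivalent to some $(a,a,-a,-a)$, or if at most two of its entries differ from $\frac12$. In these cases every $C_s$ is a double cover of $\PP^1$.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a type that is not hyperelliptic. The set of $s\in\mathcal M_{0,n}(\C)$ with $\kappa(C_s)=0$ is Zariski dense if and only if $\alpha$ is equivalent to
\[
\tfrac13(1,1,1,1,2),\qquad \tfrac16(2,2,3,5),\qquad\text{or}\qquad \tfrac16(1,2,4,5).
\]
\end{theorem}

\begin{corollary}
In a family $y^m=x^a(x-1)^b(x-t)^c$ with four branch points, the Ceresa cycle vanishes for only finitely many $t\in\C$, unless the type is hyperelliptic or equivalent to $\frac16(2,2,3,5)$ or $\frac16(1,2,4,5)$.
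\end{corollary}

The first two types in Theorem \ref{thm:main} give the Picard curves and the bielliptic Picard curves. The third gives the genus four curves
\[
D_t\colon y^3=\frac{x(x^2+t)}{tx^2+1},\qquad t\neq0,\pm1,
\]
as one sees by writing $y^6$ as a function of $x^2$. They too are governed by a point on an elliptic curve, which now has nonconstant $j$-invariant.

\begin{theorem}\label{thm:Dt}
We have $\kappa(D_t)=0$ if and only if $Q_t=(1,t)$ is a torsion point on
\[
E_t\colon Y^2=(t^2-1)X^3+(3X-4)^2.
\]
This happens for infinitely many $t$, all of which are algebraic.
\end{theorem}

For instance, the curve $y^3=x(x^2+9)/(9x^2+1)$ has vanishing Ceresa cycle (Example \ref{ex}). Together with \cite{LS1,LS2}, Theorem \ref{thm:Dt} describes the vanishing locus exactly in every family of cyclic covers in which it is dense.

We deduce Theorem \ref{thm:Dt} from a criterion in three parameters. Let $F$ be a rational function of degree $3$ with simple zeros $a_1,a_2,a_3$ and simple poles $b_1,b_2,b_3$, and let $C_F$ be the genus four curve $y^3=F(x)$. Let $\Pi$ be the net of degree $4$ divisors on $\PP^1$ spanned by the three divisors $a_i+b_i+a_j+b_j$ with $i<j$. The product of the values of $F$ along a general member of $\Pi$ is a constant; choose a cube root $\delta$ of it. The Wronskian of $\Pi$ has six zeros $p_1,\dots,p_6$, counted with multiplicity, and for each $j$ there is a unique $p_j'$ with $3p_j+p_j'\in\Pi$. (See Lemma \ref{lem:net} for these claims.) Put
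\[
P_j:=\bigl(p_j',\,\delta/F(p_j)\bigr)\in C_F,\qquad Q_F:=[P_1+\dots+P_6]-K_{C_F}.
\]

\begin{theorem}\label{thm:genus4}
We have $\kappa(C_F)=0$ if and only if $Q_F$ is a torsion point on the Jacobian of $C_F$.
\end{theorem}

\subsection{Summary of proof}
For Theorem \ref{thm:genus4} we use the surface in $C_F^4$ by which Schoen \cite{Sch} represents the Weil classes of the Jacobian. Viewed as a correspondence, it sends the modified diagonal cycle to $3(1-\zeta)Q_F$, where $\zeta$ generates the covering group. It also identifies the motive containing that cycle with $\mathfrak h^1(C_F)(-1)$. As in \cite{LS2}, we pass from cohomology to Chow groups by Kimura's nilpotence theorem.

The ``only if'' direction of Theorem \ref{thm:main} concerns the smallest local system $\bW$ that carries the class of the Ceresa normal function. In \S\ref{sec:cyclic} we locate nonzero components of $\bW$ by letting braids act on upper triangular $3\times3$ matrices. In \S\ref{sec:proof} we deduce that, outside the listed types, $\bW$ has rank larger than twice the dimension of the base. In \S\ref{sec:count} we supply the counting argument that turns such an inequality into non-density. It follows the method of Pila--Zannier \cite{PZ}, as used for abelian schemes by Masser--Zannier \cite{MZ} and Gao--Habegger \cite{GH}, and it relies on the height inequality in the preprint of Gao and Zhang \cite{GZ}.

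\subsection{Previous results}
Qiu and Zhang \cite{QZ} found one-parameter families in genus $4$ and $5$ on which $\kappa$ vanishes identically, and Deng \cite{Deng} found a surface of plane quartics on which its Abel--Jacobi image is torsion. The problem of characterizing the vanishing of $\kappa$ in higher genus families that resemble the Picard family is raised in \cite[\S1.2]{LS2}. Theorems \ref{thm:Dt} and \ref{thm:genus4} solve it for the curves $D_t$ and $C_F$.

The results of Gao--Zhang \cite{GZ} and Kerr--Tayou \cite{KT} constrain the positive-dimensional components of the vanishing locus, but allow infinitely many isolated points. The closest result to Theorem \ref{thm:main} that we know of in the literature is due to Bhatnagar, Devadas, D'Nelly-Warady and Srinivasan \cite{BDDS}. They prove non-density for certain families of covers of curves of genus at least $2$, and they show that $\kappa$ never vanishes for the type $\frac1{12}(3,4,8,9)$. They do so by mapping the Ceresa cycle to a point of $J$, its shadow in the sense of \cite{ELS}. Our $Q_F$ is a point of a similar kind, but for a general type we must work in the intermediate Jacobian.

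\subsection{Further questions}
Outside the families discussed above, we do not determine the members with $\kappa=0$. For $n=4$ we prove that there are finitely many, without a bound, and for $n\geq5$ only that they lie in a proper closed subset. What is the Zariski closure of the vanishing locus in the family $C_F$? It would also be natural to extend Theorem \ref{thm:main} to abelian covers.

\subsection{Notation and conventions}
\begin{itemize}
\item Curves are smooth, projective and connected. We regard $\Qbar$ as a subfield of $\C$.
\item We write $\ee(x)=\exp(2\pi i x)$. For $\chi\in(\Q/\Z)^n$ we write $\chi_{ij}=\chi_i+\chi_j$, and $|\chi|$ for the sum of the representatives of the $\chi_i$ in $[0,1)$.
\item A \emph{twist} of a local system is its tensor product with a local system of rank one.
\item \emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an}}$.
\end{itemize}

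\section{Background on Ceresa cycles}

\subsection{The modified diagonal}\label{subsec:diag}
For a point $e\in C$ let
\[
\Delta_e=\Delta_{123}-\Delta_{12}-\Delta_{13}-\Delta_{23}+\Delta_1+\Delta_2+\Delta_3\in\CH^2(C^3)\otimes\Q,
\]
where on $\Delta_I$ the coordinates indexed by $I$ are equal and the others are $e$. If $(2g-2)e-K_C$ is torsion, then $\kappa(C)=0$ if and only if $\Delta_e=0$ \cite[Theorem 1.5.5]{Zha}. The cycle $\Delta_e$ is symmetric, and both its pushforward to $C^2$ and its restriction to $\{e\}\times C^2$ vanish. It therefore lies in $\CH^2(\mathfrak h^1(C)^{\otimes3})$, where $\mathfrak h^1(C)$ is defined using $e$.

\subsection{The normal function}\label{subsec:nf}
Consider a family of curves $C_s$ over a smooth irreducible complex variety $S$. Let $\bH$ be the variation of Hodge structure of weight $-1$ with fibres $\bigwedge^3\HH_1(C_s,\Q)(-1)$. The Abel--Jacobi images of the $\kappa(C_s)$ form a normal function $\nu$, that is, an admissible variation of mixed Hodge structure
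\[
0\to\bH\to\mathbb V\to\Q\to0.
\]
Write $[\nu]\in\HH^1(S,\bH)$ for its class. The monodromy acts by affine transformations on the preimage of $1\in\Q$. For an irreducible closed subvariety $Y\subset S$, let $\mathbf G_Y$ be the identity component of the Zariski closure of the monodromy group of the smooth locus of $Y$. Let $\bW_Y\subset\bH$ be its subgroup of translations, and put $\bW=\bW_S$. We use two facts.

\begin{itemize}
\item[(W1)] The class $[\nu]$ comes from $\HH^1(S,\bW)$. Indeed, modulo $\bW$ the Zariski closure of the monodromy is reductive, by Deligne's semisimplicity theorem, so it has a fixed point.
\item[(W2)] The locus $S_\exc$ where the Mumford--Tate group of $\mathbb V$ is not the generic one is a countable union of proper closed subvarieties \cite{BPS}. The group $\mathbf G_Y$ is normal in the generic Mumford--Tate group of $Y$ \cite[\S5]{And}. Hence $\bW_Y$ is a subvariation of Hodge structure, on which the polarization is a symplectic form, and $\mathbf G_Y$ is normal in $\mathbf G_S$ if $Y\not\subset S_\exc$.
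\end{itemize}

\section{Cyclic trigonal curves of genus four}

In this section $C=C_F$, $\omega=\ee(1/3)$, $\zeta(x,y)=(x,\omega y)$, and $e$ is a fixed point of $\zeta$. Differences of fixed points are $3$-torsion, so $6e-K_C$ is torsion by the Riemann--Hurwitz formula.

\subsection{A correspondence}

\begin{lemma}\label{lem:net}
A member of $\Pi$ contains $a_i$ if and only if it contains $b_i$. On the members $x_1+\dots+x_4$ that avoid all $a_i$ and $b_i$, the product $\prod F(x_k)$ is constant. For each $p\in\PP^1$, at most one member contains $3p$.
\end{lemma}

\begin{proof}
Choose a coordinate in which the $a_i,b_i$ are finite, and put $q_i=(x-a_i)(x-b_i)$. The members of $\Pi$ are cut out by the quartics $h=c_1q_2q_3+c_2q_1q_3+c_3q_1q_2$. Both $h(a_i)$ and $h(b_i)$ are fixed nonzero multiples of $c_i$, and $\prod F(x_k)$ is a constant times $\prod h(a_i)/h(b_i)$. This proves the first two claims. If two members contained $3p$, then $3p+a_i\in\Pi$ for all $i$. This forces $p=b_i$ for all $i$, which is absurd.
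\end{proof}

Thus either $F(p_j)^3F(p_j')=\delta^3$, or $\{p_j,p_j'\}=\{a_i,b_i\}$ for some $i$. In both cases $P_j$ lies on $C$; in the second it is the ramification point above $p_j'$.

Pull $\Pi$ back along the finite flat map $C^4\to\mathrm{Sym}^4\PP^1$. The resulting cycle is $\Sigma_0+\Sigma_1+\Sigma_2$, where $\Sigma_k$ is the part on which the product of the four $y$-coordinates is $\omega^k\delta$. Put $Z=\Sigma_0-\Sigma_1$. Applying $\zeta$ in any one factor takes $\Sigma_k$ to $\Sigma_{k+1}$. So $Z$ is symmetric, and it is killed by $1+\zeta+\zeta^2$ in each factor. We view $Z$ as a correspondence from $C^3$ to $C$.

\begin{proposition}\label{prop:image}
We have $Z_*\Delta_e=3(1-\zeta)Q_F$ in $\CH^1(C)\otimes\Q$.
\end{proposition}

\begin{proof}
Each $\Delta_I$ with $|I|<3$ is fixed by $\zeta$ acting in some factor, so $Z_*\Delta_I=0$. Hence $Z_*\Delta_e=(1-\zeta)\,\mathrm{pr}_{2*}f^*\Sigma_0$, where $f\colon C^2\to C^4$ sends $(P,P')$ to $(P,P,P,P')$.

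By Lemma \ref{lem:net} the Wronskian matrix of $\Pi$ has corank at most one everywhere. So the scheme $\{(p,p'):3p+p'\in\Pi\}$ is isomorphic to the zero scheme of the Wronskian, and its cycle is $\sum_j(p_j,p_j')$. If $p_j$ and $p_j'$ are not branch points, then $C^2\to(\PP^1)^2$ is \'etale over $(p_j,p'_j)$. The points of $f^{-1}\Sigma_0$ above it are the three pairs $(P,P_j)$ with $x(P)=p_j$, which contribute $3P_j$. The remaining contributions, like the remaining $P_j$, are supported on fixed points of $\zeta$ and are killed by $1-\zeta$. So is the class $K_C$.
\end{proof}

\subsection{The curves $D_t$}

\begin{lemma}\label{lem:Dt}
Let $F=x(x^2+t)/(tx^2+1)$ and $b_i=1/a_i$. Then we may take $\delta=1$, and $Q_F$ is torsion if and only if $Q_t$ is. The set of $t$ for which this happens is an infinite subset of $\Qbar$.
\end{lemma}

\begin{proof}
The net $\Pi$ consists of the sums of two fibres of $x+1/x$. Since $F(x)F(1/x)=1$, we may take $\delta=1$. The Wronskian has triple zeros at $x=\pm1$, where $p_j'=p_j$. Hence $Q_F=3(R+R')-K_C$, with $R=(1,1)$ and $R'=(-1,-1)$. Up to torsion this is three times the class of $A=R+R'-e_0-e_\infty$, where $e_0,e_\infty$ lie above $x=0,\infty$.

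The involutions $(-x,-y)$ and $(1/x,1/y)$ generate a group $V_4$ of order $4$ that preserves $A$. Each of its three involutions has two fixed points, so $D_t/V_4$ has genus one. Consider the $V_4$-invariant map
\[
\pi(x,y)=\left(\frac{4xy}{(x+y)^2},\ \frac{4tx(1+xy^3)}{(x+y)^3}\right).
\]
The equation of $D_t$ reads $y^3-x^3=tx(1-xy^3)$. It gives
\[
t^2x^2(1+xy^3)^2=(x^3+y^3)^2+4(t^2-1)x^3y^3,
\]
which says that $\pi$ maps $D_t$ to $E_t$. As $\pi$ is nonconstant, it induces an isogeny from the Jacobian of $D_t/V_4$ to $E_t$. So $A$ is torsion if and only if $\pi_*A=2Q_t-2(0,4)$ is. The point $(0,4)$ is a flex, so it has order $3$.

At $t=0$ the curve $E_t$ degenerates to the nodal cubic $Y^2=-(X-1)(X-4)^2$, and $Q_t$ reduces to a smooth point of order $2$. Reduction is injective on torsion and $2Q_t\neq0$, so $Q_t$ has infinite order over $\Q(t)$. Its torsion specializations are therefore algebraic. The family $E_t$ is not isotrivial, so by Manin's theorem of the kernel the Betti coordinates of $Q_t$ are nonconstant. Their image then contains an open subset of $\R^2$, hence infinitely many rational points.
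\end{proof}

\subsection{Proof of Theorems \ref{thm:Dt} and \ref{thm:genus4}}
Write $\HH^1(C,\C)=V\oplus\overline V$ for the eigenspaces of $\zeta$. They have dimension $4$ and are dual under cup product. The symmetries of $Z$ show that its cohomology class lies in $\bigwedge^4V\oplus\bigwedge^4\overline V$.

This class is nonzero. Indeed, it is locally constant on the connected space of all $(F,a_i,b_i,\delta)$, so it is enough to check one curve. For $D_t$ with $t$ transcendental, Proposition \ref{prop:image} and Lemma \ref{lem:Dt} show that $Z$ induces a nonzero map on intermediate Jacobians. Since the class is rational, both of its components are nonzero.

Let $M$ be the part of $\mathfrak h^1(C)^{\otimes3}$ fixed by the permutations of the factors of $C^3$ and by $(\zeta,\zeta,\zeta)$. Its cohomology is $\bigwedge^3V\oplus\bigwedge^3\overline V$, and $\Delta_e\in\CH^2(M)$. By the previous paragraph, the morphism
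\[
M\longrightarrow\mathfrak h^1(C)(-1)
\]
induced by $Z$ is bijective on cohomology. Homological and numerical equivalence agree on complex abelian varieties \cite{Lie}, and numerical motives are semisimple \cite{Jan}, so it is invertible modulo homological equivalence. Homologically trivial endomorphisms of these motives are nilpotent \cite{Kim}, so it is an isomorphism of Chow motives.

Hence $\Delta_e=0$ if and only if $Z_*\Delta_e=0$. Since $1-\zeta$ is an isogeny of the Jacobian, Theorem \ref{thm:genus4} follows from Proposition \ref{prop:image} and \S\ref{subsec:diag}. Theorem \ref{thm:Dt} then follows from Lemma \ref{lem:Dt}. \qed

\begin{example}\label{ex}
On $E_9$ the tangent at $Q_9$ is $Y=13X-4$, so $2Q_9=(0,4)$ and $Q_9$ has order $6$. On $E_3$ we have $2Q_3=(-2,6)$ and $3Q_3=(0,-4)$, so $Q_3$ has order $9$. The second case gives an independent check. With $w=(x+1)/(x-1)$, the curve $D_3$ becomes $w^3=(y^3+1)/(y^3-1)$. The evident group $(\Z/3\Z)^2$ has no invariants in $\bigwedge^3\HH^1$, so $\kappa(D_3)=0$ also by \cite[Theorem A]{LS2}.
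\end{example}

\section{Monodromy of cyclic covers}\label{sec:cyclic}

\subsection{Eigenspaces}
Fix a type $\alpha$ that is not hyperelliptic. Let $S=\mathcal M_{0,n}$, and let $C$ be a fibre, with covering group $G$. Then $\pi_1(C)$ is the kernel of $\Gamma\to G$, where
\[
\Gamma=\langle x_1,\dots,x_n\mid x_1\cdots x_n=1,\ x_i^{\operatorname{ord}\alpha_i}=1\rangle.
\]
For a multiple $\chi$ of $\alpha$, let $M_\chi\subset\HH^1(C,\C)$ be the space of homomorphisms $u\colon\pi_1(C)\to\C$ with $u(x_i\gamma x_i^{-1})=\ee(\chi_i)u(\gamma)$ for all $i$. These spaces form local systems on $S$, and $M_0=0$. We recall their properties; see \cite{DM,Roh} for the first two.

\begin{itemize}
\item[(M1)] If $\chi\neq0$, then $M_\chi$ has rank $\#\{i:\chi_i\neq0\}-2$. It is irreducible if nonzero, and it is dual to $M_{-\chi}$. If no $\chi_i$ vanishes, its Hodge numbers are $|\chi|-1$ and $n-1-|\chi|$ in some order. We call it \emph{indefinite} if both are positive.
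\item[(M2)] Let $T_{ij}$ be the Dehn twist about a loop enclosing only $t_i$ and $t_j$, suitably oriented, and lifted to $C$ so as to be the identity outside the loop. If $\chi_i,\chi_j\neq0$ and $M_\chi\neq0$, its eigenvalues on $M_\chi$ are $\ee(\chi_{ij}),1,\dots,1$.
\item[(M3)] Suppose that no $\chi_i$ vanishes, $2\chi\neq0$, and $M_\chi$ is indefinite. Then the connected algebraic monodromy group of $M_\chi$ over $\C$ is $\SL(M_\chi)$ \cite[Theorem 5.1.1]{Roh}. Moreover its period map is an immersion. Indeed, taking all $t_i$ finite, the products of holomorphic forms in $M_\chi$ and $M_{-\chi}$ span the cotangent space $\{f(x)\,dx^2/\prod(x-t_i):\deg f\leq n-4\}$ of $S$.
\item[(M4)] Suppose that $n\geq5$ and that no $M_{k\alpha}$ with $k\in(\Z/m\Z)^\times$ is indefinite. Then $M_\alpha$ has finite monodromy, and $\alpha$ is equivalent to $\frac16(1,1,1,1,2)$ or $\frac16(1,1,1,1,1,1)$. This is the classification of algebraic Lauricella functions, going back to Sasaki and Cohen--Wolfart; see \cite[\S2.1]{Bod} and \cite{GV}.
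\end{itemize}

By Poincar\'e duality we regard $\bH_\C$ as the alternating tensors in $\HH^1(C,\C)^{\otimes3}$. It projects to each $M_\chi\otimes M_{\chi'}\otimes M_{\chi''}$. If $\chi+\chi'+\chi''=0$, then $G$ acts trivially on this product, so the choice of lift in (M2) does not matter.

\begin{proposition}\label{prop:nonzero}
Write $\alpha=\beta+\beta'$, where $\beta,\beta'$ are multiples of $\alpha$ with $M_\beta\neq0$ and $M_{\beta'}\neq0$. Assume that $n=4$ or that $(\beta,\beta')=(-\alpha,2\alpha)$. Then the projection
\[
\bW_\C\longrightarrow M_\beta\otimes M_{\beta'}\otimes M_{-\alpha}
\]
is nonzero.
\end{proposition}

Since at least three entries of $\alpha$ differ from $\frac12$, we have $M_{2\alpha}\neq0$. So the proposition always gives a nonzero map
\begin{equation}\label{eq:M}
\bW_\C\longrightarrow\bM:=\textstyle\bigwedge^2M_{-\alpha}\otimes M_{2\alpha}.
\end{equation}

For the rest of this section we suppose that the projection in Proposition \ref{prop:nonzero} is zero, and we derive a contradiction. By (W1), the corresponding component of $[\nu]$ vanishes.

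\subsection{Upper triangular representations}
Put $a_i=\ee(\beta_i)$, $b_i=\ee(\beta'_i)$ and $d_i=\mathrm{diag}(a_ib_i,b_i,1)$. Let $U\subset\GL_3(\C)$ be the upper unitriangular group. Let $\mathcal R$ be the set of $U$-conjugacy classes of upper triangular representations $\rho$ of $\Gamma$ such that $\rho(x_i)$ has diagonal $d_i$. Restricting the entries $(1,2)$ and $(2,3)$ to $\pi_1(C)$ gives a map $\mathcal R\to M_\beta\times M_{\beta'}$. It is equivariant for the group $\mathcal B$ of automorphisms of $\Gamma$ induced by mapping classes of the sphere that fix each $t_i$ and the base point.

\begin{lemma}\label{lem:section}
This map has an algebraic section whose image $\mathcal R_0$ is stable under $\mathcal B$ and under conjugation by diagonal matrices.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the two-step unipotent completion of $\pi_1(C)$ over $\C$. Its Lie algebra is an extension
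\[
0\to\textstyle\bigwedge^2H/\theta\to\mathfrak n\to H\to0,
\]
where $H=\HH_1(C,\C)$ and $\theta$ is the polarization. The pointed mapping class group of $C$ acts on this extension. The resulting cohomology class is a nonzero multiple of the image, under $\bigwedge^3H\to\Hom(H,\bigwedge^2H/\theta)$, of the class of the Ceresa cycle based at the marked point; see \cite{HM}. The latter class differs from $[\nu]$ by a class with values in $\theta\wedge H$, which has no $G$-invariants.

The pushout of $\Gamma$ along $\pi_1(C)\to\mathcal N$ splits as $\mathcal N\rtimes G$, uniquely up to $\mathcal N$-conjugacy. After composing with an inner automorphism from $\mathcal N$, each element of $\mathcal B$ therefore fixes $G$ and acts $G$-equivariantly on $\mathfrak n$. Since $H^G=0$, this replaces the cocycle above by its $G$-invariant part, which represents a nonzero multiple of $[\nu]$.

Each class in $\mathcal R$ has a unique member that is diagonal on $G$, because $\beta,\beta',\alpha\neq0$. So $\mathcal R$ is the set of $G$-equivariant Lie algebra maps $\mathfrak n\to\Lie U$. A $G$-equivariant linear splitting of $\mathfrak n\to H$ identifies this set with $M_\beta\times M_{\beta'}\times M_\alpha$, and $T\in\mathcal B$ acts by
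\[
(u,v,w)\mapsto\bigl(Tu,\ Tv,\ Tw+\tau_T(u,v)\bigr).
\]
Here $\tau$ is the component of the cocycle in $\Hom(M_\beta\otimes M_{\beta'},M_\alpha)$. Up to a scalar, its class is the complex conjugate of the component of $[\nu]$ assumed to vanish on $\pi_1(S)$. It also vanishes on $\mathcal B$, whose image in the mapping class group of $C$ contains that of $\pi_1(S)$ with finite index. So the graph of some bilinear map $M_\beta\times M_{\beta'}\to M_\alpha$ is $\mathcal B$-stable. We take this graph for $\mathcal R_0$.
\end{proof}

Since $\rho(x_i)$ has finite order, we can write $\rho(x_i)=g_id_ig_i^{-1}$ with $g_i\in U$. Call $(g_i)$ a \emph{framing} of $\rho$, and let $P_i$ and $Q_i$ be the entries $(1,2)$ and $(2,3)$ of $g_i$. The upper left block of $\rho(x_i)$ acts on the affine line by $z\mapsto P_i+a_i(z-P_i)$. Put $A_j=a_1\cdots a_j$ and $B_j=b_1\cdots b_j$. The relation $x_1\cdots x_n=1$ gives
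\[
\phi(P):=\sum_i\phi_iP_i=0,\qquad\psi(Q):=\sum_i\psi_iQ_i=0,
\]
where $\phi_i=A_{i-1}-A_i$ and $\psi_i=B_{i-1}-B_i$. Note that $\phi_i=0$ if and only if $\beta_i=0$, and likewise for $\psi_i$ and $\beta'_i$. By (M1), each of $\phi,\psi$ has at least three nonzero coefficients.

Let $\mathcal P$ and $\mathcal Q$ be the kernels of $\phi$ and $\psi$ modulo constant vectors. Given $\rho$, the matrix $g_i$ is unique unless $a_i=1$ or $b_i=1$, in which case it is determined by a free choice of $P_i$ or $Q_i$ respectively. So each $(P,Q)\in\mathcal P\times\mathcal Q$ comes from a framed representation with class in $\mathcal R_0$, unique up to left multiplication of $(g_i)$ by $U$. Let $r_{ij}(P,Q)$ be the entry $(1,3)$ of $g_i^{-1}g_j$. It is a polynomial function, and conjugating by diagonal matrices shows that it is bilinear.

\begin{lemma}\label{lem:key}
If $\alpha_{ij}\neq0$, then $r_{ij}=\lambda_{ij}(P_j-P_i)(Q_j-Q_i)$ for a constant $\lambda_{ij}$.
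\end{lemma}

\begin{proof}
When a generator $x_k$ is replaced by $\gamma x_k\gamma^{-1}$, we replace $g_k$ by $\rho(\gamma)g_kd^{-1}$, where $d$ is the diagonal of $\rho(\gamma)$. By such braid moves on the other generators and a cyclic relabelling, we may assume that $(i,j)=(1,2)$ and order the remaining points as we like. Conjugating consecutive generators among $x_3,\dots,x_n$ by their product defines an element of $\mathcal B$ that does not change $g_1,g_2$. By Lemma \ref{lem:section}, it preserves $r_{12}$.

One of $\beta_{12},\beta'_{12}$ is nonzero. We treat $\beta_{12}\neq0$; the other case is the same with $P$ and $Q$ exchanged. Let $T$ conjugate all of $x_3,\dots,x_n$ by their product $(x_1x_2)^{-1}$. On the hyperplane $P_1=P_2$ of $\mathcal P$ it is the scalar $a=(a_1a_2)^{-1}$. On $\mathcal Q$ its eigenvalues are $1$ and $b=(b_1b_2)^{-1}$. Since $a\neq1$ and $ab\neq1$, the form $r_{12}$ vanishes whenever $P_1=P_2$. Thus $r_{12}=(P_2-P_1)\ell(Q)$ for a linear form $\ell$.

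Order the points so that for $k\geq3$ we have $\psi_k\neq0$ exactly when $k\leq k_0$, and let $e_k$ be the standard basis vectors. For $k>k_0$, changing $Q_k$ changes only $g_k$, so $\ell(e_k)=0$. For $3\leq k<k_0$, conjugating $x_k,x_{k+1}$ by their product adds to $Q$ a fixed nonzero multiple of
\[
(Q_k-Q_{k+1})(\psi_{k+1}e_k-\psi_ke_{k+1}).
\]
The form $Q_k-Q_{k+1}$ is nonzero on $\mathcal Q$, so $\ell(\psi_{k+1}e_k-\psi_ke_{k+1})=0$. These two kinds of vectors span the hyperplane $Q_1=Q_2$ of $\mathcal Q$. Hence $\ell$ is a multiple of $Q_2-Q_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nonzero}}
Suppose first that $n\geq5$, so $(\beta,\beta')=(-\alpha,2\alpha)$. There are indices $i<j<k$ with $\alpha_{ij},\alpha_{jk},\alpha_{ik}\neq0$ such that $2\alpha$ has a nonzero entry outside $\{i,j,k\}$. Indeed, if no entry of $\alpha$ is $\frac12$, select from each pair of values $\{c,-c\}$ one that occurs at least as often as the other. This selects at least three entries, and any three will do. Otherwise take one entry $\frac12$, together with two entries different from $\frac12$ that have nonzero sum. These exist because at least three entries differ from $\frac12$.

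The forms $p=P_j-P_i$ and $p'=P_k-P_j$ are then independent on $\mathcal P$, and the analogous forms $q,q'$ are independent on $\mathcal Q$. By Lemma \ref{lem:key}, the identity $g_i^{-1}g_k=(g_i^{-1}g_j)(g_j^{-1}g_k)$ gives
\[
\lambda_{ik}(p+p')(q+q')=\lambda_{ij}\,pq+\lambda_{jk}\,p'q'+pq'.
\]
The coefficients of $pq'$ and $p'q$ give $\lambda_{ik}=1$ and $\lambda_{ik}=0$, a contradiction.

Now let $n=4$, with indices read modulo $4$. As $\alpha$ is not hyperelliptic, at most one of $\alpha_{12},\alpha_{13},\alpha_{14}$ vanishes. So we may order the points with $\alpha_{j,j+1}\neq0$ for all $j$. The matrix $h_j=g_j^{-1}g_{j+1}$ has entries $p_j=P_{j+1}-P_j$, $q_j=Q_{j+1}-Q_j$ and $\lambda_jp_jq_j$, where $\lambda_j=\lambda_{j,j+1}$. Define a bilinear form on $\C^4$ modulo constants by
\[
X(P,Q)=\sum_j\lambda_jp_jq_j+\sum_{j<k}p_jq_k=\sum_j(P_j+\lambda_jp_j)q_j,
\]
and let $X_{ik}$ be the coefficient of $P_iQ_k$. Then $X_{i,i+2}=0$ and $X_{i,i+1}-X_{i+1,i}=1$. In particular $X\neq0$.

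The relation $h_1h_2h_3h_4=1$ shows that $X$ vanishes on $\ker\phi\times\ker\psi$. The relation $d_1h_1d_2h_2d_3h_3d_4h_4=1$ gives the same equation with $p_j,q_j$ replaced by $A_jp_j,B_jq_j$. So $X$ also vanishes on $\ker\phi'\times\ker\psi'$, where
\[
\phi=\sum A_jp_j,\qquad\phi'=\sum A_j^{-1}p_j,\qquad\psi=\sum B_jq_j,\qquad\psi'=\sum B_j^{-1}q_j.
\]

Suppose that $\phi$ and $\phi'$ are proportional. Then the $A_j$ take only two values, and they alternate since at least three $\phi_i$ are nonzero. So all $\phi_i\neq0$ and $\beta_{12}=0$. As $\alpha_{12}\neq0$, the forms $\psi,\psi'$ are not proportional. Hence $X(P,Q)=0$ for all $P\in\ker\phi$ and all $Q$, so that $X_{ik}=\phi_iy_k$ for some $y$. Now $X_{i,i+2}=0$ gives $X=0$, a contradiction. The same argument applies if $\psi$ and $\psi'$ are proportional.

If neither pair is proportional, the two vanishing statements give $X=c\,\phi\otimes\psi'+c'\,\phi'\otimes\psi$ with $(c,c')\neq(0,0)$. Thus
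\[
0=X_{i,i+2}=-\phi_i\psi_{i+2}\left(\frac{c}{B_{i+1}B_{i+2}}+\frac{c'}{A_{i-1}A_i}\right).
\]
Each of $\beta,\beta'$ has at most one zero entry, and they have no common zero. So $\phi_i\psi_{i+2}\neq0$ for two consecutive indices, say $i$ and $i+1$. Comparing the two equations gives $a_ia_{i+1}=b_{i+2}b_{i+3}=(b_ib_{i+1})^{-1}$. This means $\alpha_{i,i+1}=0$, a contradiction. \qed

\section{Counting torsion fibres}\label{sec:count}

The purpose of this section is to prove the following criterion, in the notation of \S\ref{subsec:nf}.

\begin{proposition}\label{prop:count}
Consider a family of curves of genus $g\geq3$ over a smooth irreducible variety $S$ of positive dimension, all defined over $\Qbar$. Suppose that $\rk\bW_Y>2\dim Y$ for every positive-dimensional irreducible closed subvariety $Y\subset S_\C$ not contained in $S_\exc$. Then the set of $s\in S(\C)$ with $\kappa(C_s)=0$ is not Zariski dense.
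\end{proposition}

\subsection{A lemma on stabilizers}
Fix positive integers $n_i,m_i$. Let $L=\prod\GL_{n_i}$ and $L_1=\prod\SL_{n_i}$, acting on $W=\bigwedge^3\bigl(\bigoplus\mathrm{std}_i^{m_i}\bigr)$. Let $r=\sum n_i^2$. For $\gamma_1,\dots,\gamma_r\in L$, let $[\gamma_1,\dots,\gamma_r]$ be their determinant as vectors in the algebra $\prod\mathrm{Mat}_{n_i}$.

\begin{lemma}\label{lem:null}
There are positive integers $k,c$ with the following property. Let $R$ be a commutative ring, and let $\gamma_1,\dots,\gamma_r\in L(R)$, $u\in L_1(R)$, $\tau\in W(R)$ and $x\in R$ satisfy $\gamma_j\tau\in R\tau$ and $u\tau=x\tau$. Then for each coordinate $\tau_0$ of $\tau$ we have
\[
c\,\bigl([\gamma_1,\dots,\gamma_r]\,\tau_0\,(x^k-1)\bigr)^c=0.
\]
\end{lemma}

\begin{proof}
By the Nullstellensatz it suffices to find $k$ that works for $R=\C$. We may assume that $\tau\neq0$ and that the $\gamma_j$ span $\prod\mathrm{Mat}_{n_i}$. The stabilizer $H\subset L$ of the line $\C\tau$ then has a faithful semisimple representation, so it is reductive. An $H$-invariant element of $\Lie(H\cap L_1)$ is scalar and traceless in each factor, hence zero. So $\Lie(H\cap L_1)$ has no nonzero $H$-invariant linear form, and it acts trivially on $\C\tau$. The order of $x$ therefore divides the number of components of $H\cap L_1$. These groups form an algebraic family over $\PP(W)$, so that number is bounded.
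\end{proof}

\subsection{Galois-invariant torsion}
Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field $K$ of degree $d$. Let $T=\prod_\ell T_\ell A$, and let $h$ be the maximum of $1$ and the stable Faltings height of $A$. Call a number \emph{small} if it is at most $c(dh)^c$, with $c$ depending only on $g$.

\begin{lemma}\label{lem:galois}
Every $\Gal_K$-invariant element of $\bigwedge^3T(-1)\otimes\Q/\Z$ has small order.
\end{lemma}

\begin{proof}
Let $E$ be the Galois number field generated by all images in $\Qbar$ of the centre of $\End(A_{\Qbar})\otimes\Q$. After an extension of degree bounded in terms of $g$, we may assume that $E\subset K$ and that all endomorphisms are defined over $K$. We use two theorems of Masser and W\"ustholz. First, the discriminant of $\End A$ has small absolute value $\delta$ \cite[pp.\ 642, 650]{MW}. Since the polarization is principal, we may compute it with the form $\mathrm{tr}(ff'\mid T)$. Second, every abelian variety $K$-isogenous to $A^{2g}$ receives from $A^{2g}$ a $K$-isogeny of small degree; see \cite[Th\'eor\`eme 1.4]{GR}.

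\emph{Step 1: the Galois algebra.} Let $\mathcal A\subset\End(T)$ be the closed $\widehat\Z$-span of the image of $\Gal_K$, and let $\mathcal A'$ be the commutant of $\End A$. Identify $\End(T)$, under left multiplication, with the Tate module of $A^{2g}$. The lattice $\Lambda_j=\mathcal A+j!\End(T)$ is Galois stable. So some endomorphism of $A^{2g}$ maps $\End(T)$ onto a sublattice of $\Lambda_j$ of small index $D$. This sublattice is stable under $\mathcal A'$ and contains $D\cdot1$, whence $D\mathcal A'\subset\Lambda_j$. One value of $D$ occurs for infinitely many $j$, and then $D\mathcal A'\subset\mathcal A$.

\emph{Step 2: coordinates.} Fix a prime $\ell$. Let $\cO$ be the ring of integers of a finite extension of $\Q_\ell$ that splits $\End A\otimes\Q$, and put $T_\cO=T_\ell A\otimes\cO$. Choose a maximal order $\mathcal E\simeq\prod\mathrm{Mat}_{m_i}(\cO)$ containing $\End A\otimes\cO$. It lies in the dual lattice for the trace form, so $\delta\mathcal E\subset\End A\otimes\cO$. The lattice $T'=\mathcal ET_\cO$ thus satisfies $\delta T'\subset T_\cO\subset T'$. As a Galois module it is $\bigoplus T_i^{m_i}$, with $T_i$ free of some rank $n_i$.

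The set $\delta\prod\End(T_i)$ preserves $T_\cO$ and commutes with $\End A$. By Step 1, the $\cO$-span of the Galois image therefore contains $D\delta\prod\End(T_i)$. By Nakayama's lemma this span has a basis $\gamma_1,\dots,\gamma_r$ consisting of Galois elements, and $[\gamma_1,\dots,\gamma_r]$ divides $(D\delta)^r$.

\emph{Step 3: determinants.} We claim that there are a subgroup $\mathcal U\subset\widehat\Z^\times$ of index at most $d$ and a positive integer $b$, bounded in terms of $g$, such that for each $a\in\mathcal U$ some $\sigma\in\Gal_K$ satisfies
\begin{equation}\label{eq:sigma}
\chi_{\mathrm{cyc}}(\sigma)=a^{2b},\qquad\det(\sigma\mid T_i)=a^{bn_i}\quad\text{for all $\ell$ and $i$.}
\end{equation}
Let $Z_0$ be a field factor of the centre of $\End A\otimes\Q$. The corresponding summand of $T\otimes\Q$ is free of some rank $n_0$ over the finite ad\`eles of $Z_0$. Let $\eta$ be its determinant character. The Weil pairing gives $\eta\overline\eta=\chi_{\mathrm{cyc}}^{n_0}$. The character $\eta$ comes from an algebraic Hecke character with values in $Z_0$ \cite{Ser,Rib}, whose infinity type factors through $N_{K/E}$ because $E$ contains all conjugates of $Z_0$. So there is a homomorphism $f\colon\mathrm{Res}_{E/\Q}\mathbb G_m\to\mathrm{Res}_{Z_0/\Q}\mathbb G_m$, with $f\overline f=N_{E/\Q}^{n_0}$, such that
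\[
\eta(\mathrm{Art}_K\,\xi)\in Z_0^\times\cdot f(N_{K/E}\,\xi)_{\mathrm{fin}}^{-1}
\]
for all id\`eles $\xi$ of $K$. On $\mathbb G_m$ we have $f(a)=a^{n_0[E:\Q]/2}$.

Let $\mathcal U$ consist of those $a\in\widehat\Z^\times$ that lie in $E^\times N_{K/E}(\xi)$ for some $\xi$. By class field theory its index is at most $[K:E]$. For such $a$ and $\xi$, put $\sigma_0=\mathrm{Art}_K\,\xi$. Then $\chi_{\mathrm{cyc}}(\sigma_0)=a^{-[E:\Q]}$, and $z=\eta(\sigma_0)f(a)$ lies in $Z_0^\times$. It is a unit with $z\overline z=1$, hence a root of unity, of order bounded in terms of $g$. The components of the characters $\eta$ are the $\det(\,\cdot\mid T_i)^{m_i}$, with $n_0=m_in_i$. So \eqref{eq:sigma} holds for $\sigma=\sigma_0^{-2w}$ and $b=w[E:\Q]$, where $w$ is a sufficiently divisible integer depending only on $g$.

\emph{Step 4: conclusion.} Suppose that an invariant element has order $N$, and let $\ell^v>1$ exactly divide $N$. There is a primitive $\tau\in\bigwedge^3T_\ell A$ with $\gamma\tau\equiv\chi_{\mathrm{cyc}}(\gamma)\tau\pmod{\ell^v}$ for all $\gamma\in\Gal_K$. Some coordinate of $\tau$ in $\bigwedge^3T'$ divides $\delta^3$. For $a$ and $\sigma$ as in \eqref{eq:sigma}, the element $u=a^{-b}\sigma$ lies in $L_1(\cO)$, and $u\tau\equiv a^{-b}\tau$. Lemma \ref{lem:null} for $R=\cO/\ell^v$ gives
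\[
\ell^v\ \big|\ c\,\bigl((D\delta)^{4g^2}\delta^3(a^{bk}-1)\bigr)^c\qquad\text{for all }a\in\mathcal U.
\]
Here $c$ and $k$ depend only on $g$, since there are finitely many possibilities for $(n_i,m_i)$. If $a^{bk}\equiv1\pmod M$ for all $a\in\mathcal U$, then $\varphi(M)\leq2d\,(bk)^{\omega(M)}$, where $\omega(M)$ is the number of primes dividing $M$. So the largest such $M$ is small. Finally, $N$ divides $c\,((D\delta)^{4g^2}\delta^3M)^c$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}
After passing to a finite \'etale cover we may choose $e$ with $(2g-2)e=K_C$ in the family, so that $\nu$ has integral coefficients. Everything is defined over a number field $K$. On a closed coordinate ball $B\subset S(\C)$, the normal function is represented by a definable real analytic map $\mathbf b\colon B\to\bH_\R$, its Betti map.

\emph{Step 1: arcs.} We claim that $s\in S_\exc$ whenever $s\in B$ is the endpoint of an injective definable arc whose image under $\mathbf b$ lies in an algebraic curve $X\subset\bH_\C$. Shrink the arc so that its interior is analytic. Its Zariski closure $Y$ is irreducible, has positive dimension and contains $s$. Complexifying a piece of the arc gives a germ of holomorphic curve, Zariski dense in $Y$, along which $\nu$ lies in $X$ modulo the Hodge filtration $F^0\bH$.

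Let $\mathcal Z$ be the graph of the period map of $\mathbb V$ on this germ. Let $\mathcal D$ and $\mathcal D_0$ be the $\mathbf G_Y(\C)$-orbits of the Hodge filtrations of $\mathbb V$ and of $\bH$ along $Y$. Then $\dim\mathcal D\geq\dim\mathcal D_0+\frac12\rk\bW_Y$. The Ax--Schanuel theorem of Gao--Klingler and Chiu \cite[Theorem 1.1]{GK} states that the Zariski closure of $\mathcal Z$ has dimension at least $\dim\mathcal Z+\dim\mathcal D$. On the other hand, a point of $\mathcal Z$ is determined algebraically by a point of $Y\times\mathcal D_0\times X$. So
\[
1+\dim\mathcal D_0+\tfrac12\rk\bW_Y\leq\dim Y+\dim\mathcal D_0+1.
\]
By hypothesis this forces $Y\subset S_\exc$, which proves the claim.

In particular, a point that is not isolated in its fibre of $\mathbf b$ lies in $S_\exc$. It follows that $\mathbf b$ is an immersion at a general point.

\emph{Step 2: counting.} Fix $\epsilon>0$. We claim that, outside some proper closed subvariety of $S$, the ball $B$ contains $O(N^\epsilon)$ points at which $\nu$ is torsion of order at most $N$. Partition the points that are isolated in their fibres into finitely many definable sets, each of which $\mathbf b$ maps homeomorphically onto its image. By Pila--Wilkie \cite[Theorem 1.10]{PW}, each image has a definable subset, contained in the union of its semialgebraic arcs, outside which it has $O(N^\epsilon)$ rational points of height $O(N)$. The preimages of these subsets, together with the non-isolated points, form a definable set. By Step 1 this set is contained in $S_\exc$. It is a finite union of connected analytic cells, and by Baire's theorem each cell lies in one of the countably many subvarieties that make up $S_\exc$. This proves the claim.

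\emph{Step 3: conjugates.} We use the following theorem of Gao and Zhang. If $\mathbf b$ is generically an immersion, then on the algebraic points of a dense open $S^\circ\subset S$ the Beilinson--Bloch height of $\kappa(C_s)$ is at least $c_1h(s)-c_2$, where $h$ is an ample Weil height and $c_1>0$. (The moduli map is then generically finite. The adelic line bundle computing the height is big on its image by \cite[Theorems 1.4 and 1.5]{GZ}, the second in its version for subvarieties, and the inequality follows by \cite[\S5.3]{YZ}.)

Take $S^\circ$ affine and, enlarging $K$, defined over $K$. The set $\mathcal T$ of $s\in S^\circ(\Qbar)$ with $\kappa(C_s)=0$ is $\Gal_K$-stable and has bounded height. So the Faltings heights of the Jacobians $J_s$ are bounded on $\mathcal T$. Also, a fixed compact subset of $S^\circ(\C)$ contains at least half of the conjugates of each $s\in\mathcal T$. Cover it by finitely many balls $B$.

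For $s\in\mathcal T$ the integral Ceresa cycle is torsion. Bloch's map
\[
\CH_1(J_{s,\Qbar})_{\mathrm{tors}}\longrightarrow\HH^{2g-3}(J_{s,\Qbar},\Q/\Z(g-1))\simeq\textstyle\bigwedge^3T(-1)\otimes\Q/\Z
\]
is Galois equivariant, and it agrees with the Abel--Jacobi map on homologically trivial cycles \cite[\S3]{Blo}. By Lemma \ref{lem:galois}, $\nu(s)$ therefore has order $O(d^c)$, where $d=[K(s):K]$. The same holds for every conjugate of $s$.

Apply Step 2 to our balls with $\epsilon=1/(2c)$. The algebraic points of the exceptional subvarieties, with their conjugates, lie in a proper closed $K$-subvariety $S'$. For $s\in\mathcal T\setminus S'$ we obtain $d/2=O(d^{1/2})$, so $d$ is bounded. By Northcott's theorem $\mathcal T\setminus S'$ is finite.

Thus the algebraic points with $\kappa=0$ lie in a proper closed subvariety. If $\kappa$ vanishes at a transcendental point, then by specialization it vanishes at all algebraic points of its closure over $\Qbar$. Such a point therefore lies in the same subvariety. \qed

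\section{Proof of main theorem}\label{sec:proof}

Density for the three types in Theorem \ref{thm:main} follows from \cite[Theorem D]{LS2}, \cite[Theorem 1.1]{LS1} and Theorem \ref{thm:Dt}, respectively. Now let $\alpha$ be neither hyperelliptic nor equivalent to one of these types. By \eqref{eq:M} we have $\bW\neq0$, so the genus is at least $3$. It remains to verify the hypothesis of Proposition \ref{prop:count}.

\subsection{Four branch points}
Here $S$ is a curve and $\bW$ has even rank, so we must exclude $\rk\bW=2$. Suppose that $\rk\bW=2$. The monodromy of $\bW$ then lies in $\SL_2(\Z)$.

\emph{Case 1: some entry, say $\alpha_4$, equals $\frac12$.} No other entry does, so $\bM$ has rank one. By (M2), $T_{ij}$ acts on $\bM$ by $\ee(\alpha_{ij})=\ee(\frac12-\alpha_k)$ for $\{i,j,k\}=\{1,2,3\}$. By \eqref{eq:M} we have $\bW_\C\simeq\bM\oplus\bM^\vee$. Since traces on $\bW$ are integers, the monodromy of $\bM$ lies in $\mu_4$ or in $\mu_6$. So $m=4$ or $m=6$. The first is impossible, since three entries $\pm\frac14$ cannot sum to $\frac12$. The second gives $\pm\frac16(2,2,5,3)$, which we have excluded, or $\pm\frac16(1,1,1,3)$.

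For the last type apply Proposition \ref{prop:nonzero} to $(-2\alpha,3\alpha)$. It shows that $M_{3\alpha}\otimes M_{-\alpha}$ has a constituent of rank one, so $M_{3\alpha}$ is a twist of $M_\alpha$. But the eigenvalues of $T_{12}$ are equal on $M_{3\alpha}$ and distinct on $M_\alpha$, a contradiction.

\emph{Case 2: no entry equals $\frac12$.} Now $\bM$ is irreducible of rank two, so \eqref{eq:M} is an isomorphism. The Hodge decomposition of $\bW$ is therefore not flat. By Griffiths transversality, $\bW$ is the variation of a nonisotrivial family of elliptic curves, and its monodromy is Zariski dense in $\SL_2$. The isomorphism \eqref{eq:M} respects Hodge types, and $T_{ij}$ has eigenvalues $\ee(\pm\alpha_{ij})$ on $\bM$. We conclude the following.
\begin{enumerate}
\item The line $\bigwedge^2M_{-\alpha}$ has type $(1,1)$, so $|\alpha|=2$. Applying this to equivalent types gives $|k\alpha|=2$ for all $k\in(\Z/m\Z)^\times$.
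\item Every $\alpha_{ij}$ has order $1$, $2$, $3$, $4$ or $6$.
\item Some $\alpha_{ij}$ lies in $\{0,\frac12\}$, because the $j$-invariant has a pole.
\end{enumerate}

Suppose that $M_{3\alpha}=0$. Then two entries are $\pm\frac13$, so $\alpha$ is equivalent to $(\frac13,\frac23,c,-c)$ or $(\frac13,\frac13,c,\frac13-c)$ for some $c$. In the first case, (2) applied to $c\pm\frac13$ gives $6c=0$. So $c=\pm\frac16$, and this is the excluded type $\frac16(1,2,4,5)$. In the second case (3) gives $c=\frac23$, which is hyperelliptic, or $c=\frac16$, which violates (1).

So $M_{3\alpha}\neq0$, and we may apply Proposition \ref{prop:nonzero} to $(-2\alpha,3\alpha)$. Since $M_{2\alpha}$ is a twist of $\bW_\C$, we obtain a nonzero map from a twist of $\C\oplus\mathrm{Sym}^2\bW_\C$ to $M_{3\alpha}\otimes M_{-\alpha}$. The target is semisimple of rank at most $4$, so it has a constituent of rank one. Hence $M_{3\alpha}$ is a twist of $M_\alpha$. By (M2) we get $3\alpha_{ij}=\pm\alpha_{ij}$, so $4\alpha_{ij}=0$ for all $i\neq j$. As $2\alpha_1=\alpha_{12}+\alpha_{13}+\alpha_{14}$, the entries of $\alpha$ all have order $4$ or all have order $8$.

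If they have order $4$, then (1) makes $\alpha$ hyperelliptic. If they have order $8$, let $n_k$ be the number of entries equal to $k/8$. The equalities $|\alpha|=|3\alpha|=2$ read
\[
3(n_1-n_7)+(n_3-n_5)=0=(n_1-n_7)+3(n_3-n_5).
\]
So $n_1=n_7$ and $n_3=n_5$, and we may assume $\alpha=\frac18(1,3,5,7)$. Proposition \ref{prop:nonzero} for $(-3\alpha,4\alpha)$ gives a nonzero map of local systems of rank four,
\[
\bW_\C\otimes M_{4\alpha}\longrightarrow M_{-3\alpha}\otimes M_{-\alpha}.
\]
The target is reducible, since its factors are twists of each other. In the source, $M_{4\alpha}$ comes from the Legendre family, so both factors have Zariski dense monodromy in $\SL_2$. They are not twists of each other, because $T_{13}$ has eigenvalues $\pm\sqrt{-1}$ on $\bW$ and equal eigenvalues on $M_{4\alpha}$. By Goursat's lemma the source is irreducible. This contradiction settles the case $n=4$.

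\subsection{At least five branch points}
Put $r=n-2\geq3$. If $M_{k\alpha}$ is indefinite for some unit $k$, replace $\alpha$ by $k\alpha$ and put $\chi=-\alpha$. Otherwise $\alpha$ is one of the two types in (M4), and we put $\chi=2\alpha$. In both cases (M3) applies to $\chi$. The complex Lie algebra of the monodromy group of $\HH^1(C)$ is semisimple, so it has a unique simple factor $\mathfrak s\simeq\mathfrak{sl}_r$ that acts nontrivially on $M_\chi$. This factor is normalized by the whole monodromy group.

We claim that $\bM$ has no nonzero $\mathfrak s$-invariants. If $\chi=2\alpha$, this holds because $M_{-\alpha}$ has finite monodromy. If $\chi=-\alpha$, a nonzero invariant embeds the irreducible $\mathfrak s$-module $\bigwedge^2M_\alpha$ in $M_{2\alpha}$, which has dimension at most $r$. So $r=3$, and $M_{2\alpha}$ has rank $3$. The invariants then form a monodromy-stable line, and $M_{2\alpha}$ is a twist of $\bigwedge^2M_\alpha$, hence of $M_{-\alpha}$. Comparing eigenvalues in (M2) gives $3\alpha_{ij}=0$ for all $i\neq j$. As $n=5$, this forces $3\alpha=0$, which is the excluded Picard type. The claim follows.

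By \eqref{eq:M}, $\mathfrak s$ therefore acts nontrivially on $\bW_\C$. The polarization restricts to a symplectic form on $\mathfrak s\bW_\C$. The nontrivial irreducible representations of $\mathfrak{sl}_r$ of dimension less than $2r$ are the standard one, its dual, and $\bigwedge^2$ for $r=4$. None of them is symplectic, so $\dim\mathfrak s\bW_\C\geq2r$.

Finally, let $Y\not\subset S_\exc$ be irreducible of positive dimension. The period map of $M_\chi$ is nonconstant on $Y$ by (M3). By the theorem of the fixed part, $M_\chi$ has infinite monodromy along $Y$. By (W2), $\Lie\mathbf G_Y$ is an ideal of $\Lie\mathbf G_S$. After complexification its linear part therefore contains $\mathfrak s$, and taking brackets with translations shows that $\bW_{Y,\C}\supset\mathfrak s\bW_\C$. Hence
\[
\rk\bW_Y\geq2(n-2)>2(n-3)\geq2\dim Y.
\]
Proposition \ref{prop:count} applies, and Theorem \ref{thm:main} is proved. \qed

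\end{document}
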